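\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,mathrsfs,fullpage}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}
\newtheorem*{quest*}{Question}
\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\mc}{\mathcal}
\newcommand{\mbb}{\mathbb}
\newcommand{\wh}{\widehat}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gal}{\operatorname{Gal}}
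\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\coker}{\operatorname{coker}}

\title{Local-global principles for torsors and ordinary reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be the function field of a semistable curve over a complete discretely valued field $K$ whose residue field is algebraically closed of characteristic $p>0$. We determine when the local-global principle holds over $F$ for torsors under a possibly disconnected reductive $K$-group, assuming neither rationality nor tameness. Besides the known obstruction from the reduction graph there is exactly one other. It is governed by the Hasse-Witt operator of the closed fiber, and it is either trivial or infinite. As applications, we show that a curve has ordinary reduction if and only if the Tate-Shafarevich sets of all reductive $K$-groups over its function field are finite, and we obtain arbitrarily large obstructions over $p$-adic curves with good reduction.
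\end{abstract}

\section{Introduction}

Over a global field, the torsors under a linear algebraic group that become trivial over every completion form a finite set, by theorems of Borel-Serre and Conrad. The same set can be considered for any field $F$ and linear algebraic group $G$:
\[\Sha(F,G)=\ker\Bigl(H^1(F,G)\to\prod_v H^1(F_v,G)\Bigr),\]
where $v$ runs through the discrete valuations of $F$. The local-global principle for $G$-torsors is the assertion that this set is trivial.

Harbater, Hartmann and Krashen studied this principle in \cite{HHK} when $F$ is the function field of a curve over a complete discretely valued field $K$. Using the points of the closed fiber $X$ of a regular model in place of valuations, they defined a subset $\Sha_X(F,G)\subseteq\Sha(F,G)$. For groups with rational components they proved that
\begin{equation}\label{HHKformula}
\Sha_X(F,G)=\Hom(\pi_1(\Gamma),G/G^0)/\!\sim,
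\end{equation}
where $\Gamma$ is the reduction graph and $\sim$ is conjugacy. They asked what the obstruction is for groups that are not rational, and whether it is finite.

Colliot-Th\'el\`ene, Parimala and Suresh found the first connected groups for which the principle fails (\cite{CPS}). For tori and reductive groups defined over the valuation ring of $K$, the obstruction was analyzed in \cite{tori} and \cite{constant} by means of $R$-equivalence over the residue field. It can be infinite for suitable residue fields. When both the curve and the group have good reduction, there are positive results in \cite{GPS} and \cite{BrS}. Gille and Parimala allow groups with bad reduction, and compare valuations with patches when the residue characteristic is good for the group (\cite{GP1}, \cite{GP2}). For algebraically closed residue fields of characteristic zero, see also \cite{ILA}.

These results leave open a basic case. Suppose that the residue field $k$ is algebraically closed of characteristic $p>0$, as for the completion of $\mbb Q_p^{\rm nr}$. A connected reductive $K$-group with good reduction is then split, and one that is tamely ramified is retract rational. So all the difficulty lies in wild ramification.

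\begin{quest*}
For such a field $K$, does formula (\ref{HHKformula}) hold for $K$-groups that are not rational? If not, what property of the curve is it missing?
\end{quest*}

The missing property is ordinarity. For a semistable curve $C$ with closed fiber $X$, let $\tilde X$ be the normalization of $X$, and put
\[V(C)=\coker\bigl({\rm Frob}:H^1(\tilde X,\cO_{\tilde X})\to H^1(\tilde X,\cO_{\tilde X})\bigr).\]
This $k$-vector space has dimension equal to the $a$-number of $\tilde X$. It vanishes precisely when every component of $\tilde X$ is ordinary, and we then say that $C$ has {\em ordinary reduction}. To a group $G$ we attach an integer $\lambda(G)\ge0$, independent of the curve, which is zero for rational groups and for tamely ramified groups. Its vanishing can be tested on Lie algebras of N\'eron models (Proposition~\ref{lambda}).

\begin{thm*}[Theorem~\ref{main}]
Let $F=K(C)$ with $C$ semistable. Let $G$ be a linear algebraic $K$-group with $G^0$ reductive, and put $\Phi=(G/G^0)(K)$. Then $\Sha(F,G)=\Sha_X(F,G)$. If $\lambda(G)=0$ or $C$ has ordinary reduction, this set is in natural bijection with $\Hom(\pi_1(\Gamma),\Phi)/\!\sim$. In every other case it is infinite.
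\end{thm*}

Thus the local-global principle holds if and only if two conditions are met: $\Phi$ is trivial or $\Gamma$ is a tree; and $\lambda(G)=0$ or the reduction is ordinary. If $K$ has characteristic zero, this settles the case of every linear algebraic $K$-group, since the unipotent radical does not affect $H^1$. The second obstruction can be described as follows.

\begin{thm*}[Theorem~\ref{torus_thm}, Proposition~\ref{to_torus}, Corollary~\ref{exact}]
If $G$ is connected and $C$ is semistable, then $\Sha(F,G)$ is an abelian group with a filtration of length $\lambda(G)$, whose first quotient is $V(C)$ and whose other graded pieces are quotients of $V(C)$. For every $K$ there is a semisimple $K$-group $G$ such that
\[\Sha(K(C),G)\cong V(C)\]
for all semistable curves $C$.
\end{thm*}

For example, an elliptic curve with good supersingular reduction gives an obstruction group isomorphic to the additive group of $k$. We give two applications. For a curve $C$ with arbitrary reduction, $\Sha(K(C),G)$ is finite for all connected reductive $K$-groups $G$ if and only if $C$ acquires ordinary reduction over a finite extension (Theorem~\ref{finite}). Over any $p$-adic field there is a semisimple group whose obstruction is unbounded under unramified base change, on every curve with good non-ordinary reduction (Theorem~\ref{padic}).

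We do not answer the question of \cite{HHK} in full. Our groups are defined over $K$, and the exact criterion requires $k$ to be algebraically closed. In particular, we do not decide whether discrete valuations suffice for a wildly ramified rational group that is defined only over $F$.

\bigskip

\noindent\textbf{Methods and structure of the manuscript.}
Section~\ref{sec_patch} recalls the double coset description of the obstruction from \cite{HHK}, and shows that points and valuations give the same obstruction in our situation. As in \cite{tori}, the obstruction for a torus depends only on its groups of $R$-equivalence classes. The main step, in Section~\ref{sec_neron}, computes these groups over unramified extensions of $K$ with imperfect residue field $\kappa$. They are built from finitely many copies of $\kappa/\kappa^p$ and of the Artin-Schreier group of $\kappa$, in a way that is functorial for rings as well as fields. The proof uses repeated dilatations of a homomorphism of N\'eron models, a technique taken from \cite{BLR} and \cite{LLR}. In Section~\ref{sec_tori} this filtration turns the patching problem into a computation in coherent cohomology. That ordinarity should control a filtration of this kind is familiar from the work of Bloch and Kato (\cite{BK}). Section~\ref{sec_groups} passes from tori to general groups, Section~\ref{sec_example} computes an example, and Section~\ref{sec_app} contains the applications. The finiteness argument there is in the spirit of Mazur's theorem on norms for ordinary abelian varieties (\cite{Mazur}).

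\bigskip

\noindent\textbf{Terminology and notions.}
Throughout, $\cO$ is a complete discrete valuation ring with uniformizer $t$, fraction field $K$, and algebraically closed residue field $k$ of characteristic $p>0$. The field $K$ may have either characteristic. It is a $C_1$-field (\cite{Lang}). Hence every connected reductive $K$-group $G$ is quasi-split and has $H^1(K,G)=1$ (\cite[8.6]{BS}).

Curves over $K$ are smooth, projective and geometrically connected. A curve is {\em semistable} if it has a regular projective model whose closed fiber is reduced, with only ordinary double points. Every curve becomes semistable over a finite separable extension. The space $V$ does not change under further extension, so $V(C)$ makes sense for every $C$.

Linear algebraic groups are smooth. A torus is {\em quasi-trivial} if its cocharacter lattice is a permutation module. A {\em flasque resolution} of a torus $T$ is an exact sequence of tori $1\to S\to Q\to T\to1$, with $Q$ quasi-trivial, such that over each separable extension of the base field every cocharacter of $T$ lifts to $Q$. Such resolutions exist, and for every field extension $L$ the cokernel of $Q(L)\to T(L)$ is the group $T(L)/R$ of $R$-equivalence classes (\cite{CTS77}).

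\section{Patching over semistable curves}\label{sec_patch}

We begin by specializing the setup of \cite[Section~3]{HHK} to a semistable model.

\begin{notation}\label{notn}
Let $C$ be a semistable curve with function field $F$, and fix a model as above, with closed fiber $X$. The complete local ring $\wh R_P$ at a closed point is $\cO[[x]]$ or $\cO[[x,y]]/(xy-t)$. For a branch $\wp$ of $X$ at $P$, let $x_\wp$ be the one of these coordinates that restricts to a parameter on $\wp$, and put $D_\wp=\cO[[x_\wp]]\subseteq\wh R_P$. The completion $\wh R_\wp$ of the localization of $\wh R_P$ at $\wp$ is a discrete valuation ring with uniformizer $t$ and residue field $k((x_\wp))$.

Let $\mc P$ be a non-empty finite set of closed points containing the double points. Let $\mc U$ be the set of components of $X\smallsetminus\mc P$, and let $\mc B$ be the set of branches at points of $\mc P$. Each $U\in\mc U$ is a smooth affine curve. The $t$-adic completion $\wh R_U$ of the ring of functions regular along $U$ reduces modulo $t$ to $k[U]$. The fraction fields of $\wh R_P,\wh R_U,\wh R_\wp$ are $F_P,F_U,F_\wp$. In a formula indexed by $\wp\in\mc B$, the letters $P$ and $U$ denote the point and the component to which $\wp$ belongs.
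\end{notation}

The elements of $\mc B$ are the points of $\tilde X$ above $\mc P$. Hence
\begin{equation}\label{cech}
H^1(\tilde X,\cO_{\tilde X})=\prod_{\mc B}k((x_\wp))\Big/\Bigl(\prod_{\mc U}k[U]+\prod_{\mc B}k[[x_\wp]]\Bigr).
\end{equation}

For a linear algebraic $F$-group $G$, let $\Sha_{\mc P}(F,G)\subseteq H^1(F,G)$ be the set of classes that are trivial over every $F_P$ and $F_U$. By \cite[Corollary~3.6]{HHK},
\begin{equation}\label{cosets}
\Sha_{\mc P}(F,G)=\prod_{\mc U}G(F_U)\Big\backslash\prod_{\mc B}G(F_\wp)\Big/\prod_{\mc P}G(F_P).
\end{equation}
Enlarging $\mc P$ corresponds to adding entries equal to $1$. The union of these sets is $\Sha_X(F,G)$ (\cite[Corollary~5.9]{HHK}). If the components of $G$ are rational, then each of them is given by (\ref{HHKformula}), by \cite[Corollary~6.5]{HHK}.

\begin{lemma}\label{twist}
Let a linear algebraic $F$-group $N$ act on another one, $H$. Let $(n_\wp)\in\prod N(F_\wp)$, and let $H'$ be the twist of $H$ by the corresponding torsor. If $\Sha_{\mc P}(F,H')$ is trivial, then for every $(h_\wp)\in\prod H(F_\wp)$ there are $h_U\in H(F_U)$ and $h_P\in H(F_P)$ with $h_\wp=h_U^{-1}\cdot n_\wp(h_P)$ for all $\wp$.
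\end{lemma}

\begin{proof}
The trivializations of the torsor identify $H'$ with $H$ over each $F_U$ and each $F_P$. Over $F_\wp$ the two identifications differ by $n_\wp$. Now apply (\ref{cosets}) to $H'$.
\end{proof}

\begin{prop}\label{compare}
If $G$ is a linear algebraic $K$-group with $G^0$ reductive, then $\Sha(F,G)=\Sha_X(F,G)$.
\end{prop}

\begin{proof}
For any regular model, \cite[Proposition~8.4]{HHK} gives a surjection from $\Sha(F,G)$ onto the restricted product of the sets $\Sha(F_P,G)$ over all closed points, with kernel $\Sha_X(F,G)$. So we must show that each $\Sha(F_P,G)$ is trivial. The $\cO$-algebra $\wh R_P$ also occurs as a complete local ring of $\mbb P^1_\cO$, or of its blow-up at a closed point. By the surjectivity just quoted, it suffices to show that $\Sha(K(x),G)$ is trivial.

A torsor in this set spreads out over an open subset of $\mbb A^1_K$. Gluing in trivial torsors over the complete local rings at the missing points, we extend it to a torsor over $\mbb P^1_K$ that is trivial at infinity. The induced $G/G^0$-torsor is a finite \'etale cover of $\mbb P^1_K$ with a $K$-point, so it has a section. The structure group therefore reduces to $G^0$, and the reduction is trivial at infinity because $H^1(K,G^0)=1$. A torsor over $\mbb P^1_K$ under a connected reductive group that is trivial at a $K$-point is Zariski locally trivial (\cite[Corollaire~3.10]{Gille02}).
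\end{proof}

\section{$R$-equivalence and N\'eron models}\label{sec_neron}

In this section we describe the $R$-equivalence classes of a torus over a class of rings that includes $\wh R_U$, $\wh R_\wp$ and $D_\wp$. No curve is involved.

\begin{notation}\label{notn_torus}
Let $T$ be a $K$-torus with a flasque resolution $1\to S\to Q\xrightarrow{f}T\to1$. Let $\cQ$ and $\cT$ be the N\'eron models of $Q$ and $T$, locally of finite type (\cite[Section~10.1]{BLR}). Their identity components are affine, and their component groups are finitely generated. Let $\mathscr C$ be the category of $t$-adically complete flat $\cO$-algebras $A$ for which $\bar A=A/tA$ is a domain, with all $\cO$-algebra homomorphisms. For $A\in\mathscr C$ put
\[\cR(A)=T(A[1/t])/f(Q(A[1/t])).\]
\end{notation}

\begin{lemma}\label{neron}
For $A\in\mathscr C$ we have $T(A[1/t])=\cT(A)$, and likewise for $Q$.
\end{lemma}

\begin{proof}
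The localization $A_{(t)}$ is a discrete valuation ring with uniformizer $t$, and its residue field is separable over $k$. N\'eron models commute with such extensions (\cite[10.1, Proposition~3]{BLR}). So any $g\in T(A[1/t])$ lies in $\cT(A_{(t)})$. Every component of $\cT_k$ meets $\cT(\cO)$, so we may assume that $g\in\cT^0(A_{(t)})$. Since $\cT^0$ is affine and $A=A[1/t]\cap A_{(t)}$, it follows that $g\in\cT^0(A)$.
\end{proof}

For a $k$-algebra $\bar A$ that is a domain, write
\[\mathsf B(\bar A)=\bar A/\{a^p\},\qquad \mathsf E(\bar A)=\bar A/\{a^p-a\}.\]
These are the flat cohomology groups $H^1(\bar A,\alpha_p)$ and $H^1(\bar A,\mbb Z/p\mbb Z)$. Filtrations below are finite and decreasing, so the {\em first} graded piece is a quotient of the whole.

\begin{lemma}\label{special}
Let $h:Y\to Y'$ be a homomorphism of smooth commutative $k$-group schemes with affine identity components and finitely generated component groups. Suppose that $h$ is surjective on $k$-points and on cocharacters. Then the functor $\bar A\mapsto\coker h(\bar A)$ on domains has a filtration whose graded pieces are isomorphic to $\mathsf B$ or $\mathsf E$. If $h$ is smooth, only $\mathsf E$ is needed. Otherwise the first piece can be taken to be $\mathsf B$.
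\end{lemma}

\begin{proof}
The smooth connected affine group $Y'^0/h(Y^0)$ has a finitely generated group of $k$-points, so it is trivial. Also $Y(\bar A)=Y(k)Y^0(\bar A)$, and similarly for $Y'$. So the cokernel is unchanged if we pass to identity components. These are products of a torus and a unipotent group, and $h$ is a split surjection on the tori. We may therefore assume that $Y$ and $Y'$ are connected and unipotent.

Torsors under smooth connected unipotent $k$-groups are trivial over affine schemes. So we may divide $Y$ by $(\ker h)^0_{\rm red}$, and assume that $h$ is an isogeny. Its kernel $N$ has a composition series with factors $\alpha_p$ and $\mbb Z/p\mbb Z$. If $h$ is smooth, then $N$ is \'etale. Otherwise $N=N^0\times N_{\rm red}$ has a quotient $\alpha_p$, which we take as the last factor. The series expresses $h$ as a composite of isogenies with these kernels. By the vanishing of torsors just mentioned, their cokernels on $\bar A$-points are $\mathsf B(\bar A)$ or $\mathsf E(\bar A)$.

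Finally, for composable isogenies $h_1,h_2$ the sequence
\[0\to\coker h_1(\bar A)\to\coker h_2h_1(\bar A)\to\coker h_2(\bar A)\to0\]
is exact. Indeed, an $\bar A$-point of the finite scheme $\ker h_2$ is a $k$-point, and so lies in the image of $h_1$.
\end{proof}

Let $\cR_n(A)\subseteq\cR(A)$ be the image of $\ker(\cT(A)\to\cT(A/t^nA))$, with $\cR_0=\cR$.

\begin{thm}\label{filtration}
The functor $\cR_n$ is zero for large $n$. The filtration of $\cR$ by the $\cR_n$ has a functorial refinement each of whose graded pieces is isomorphic to $A\mapsto\mathsf B(\bar A)$ or to $A\mapsto\mathsf E(\bar A)$. Moreover the refinement can be chosen so that:
\begin{enumerate}
\item If $\Lie\cQ\to\Lie\cT$ is surjective, then $\mathsf B$ does not occur.
\item Otherwise the first piece is $\mathsf B$, and the projection $\theta:\cR(A)\to\mathsf B(\bar A)$ is induced by a homomorphism $\cT_k(\bar A)\to\mathsf B(\bar A)$ that is functorial in $\bar A$.
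\end{enumerate}
\end{thm}

\begin{proof}
In formal coordinates at the identity, $f$ is given by power series over $\cO$. Let $M$ be its linear part. Since $S$ is smooth, $MM'=t^cI$ for some $c\ge0$ and some matrix $M'$ over $\cO$. Then
\[f(t^{c+1}M'w)=t^{2c+1}\bigl(w+t\,r(w)\bigr),\]
where the coefficients of the power series $r$ lie in $\cO$ and tend to zero. The map $w\mapsto w+t\,r(w)$ is bijective on $A^{\dim T}$. Hence $\cR_{2c+1}=0$.

Next we construct homomorphisms $f_n:\cQ_n\to\cT_n$ of smooth $\cO$-group schemes, starting from $f_0:\cQ\to\cT$. Given $f_n$, let $Z_n$ be the reduced kernel of its special fiber $\bar f_n$. This group is smooth, as $k$ is perfect. Let $\cQ_{n+1}$ be the dilatation of $Z_n$ in $\cQ_n$, and let $\cT_{n+1}$ be the dilatation of the identity point in $\cT_n$. By \cite[Section~3.2]{BLR} these are smooth group schemes, and their points in a flat $\cO$-algebra are the points of $\cQ_n$ and $\cT_n$ that reduce into the respective centers. In particular $f_n$ induces a homomorphism $f_{n+1}$. Each new special fiber is an extension of the center by a vector group. So it again has affine identity component and finitely generated component group.

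Let $A\in\mathscr C$. Then $\cT_n(A)$ is the kernel of reduction modulo $t^n$. Because $\bar A$ is reduced, an $\bar A$-point of $\ker\bar f_n$ lies in $Z_n$. By induction, $\cQ_n(A)$ is therefore the full inverse image of $\cT_n(A)$ in $\cQ(A)$. By Lemma~\ref{neron}, $\cR_n(A)=\coker f_n(A)$. Reduction modulo $t$ is surjective on points of these smooth groups, since $A$ is complete. Thus
\[\cR_n(A)/\cR_{n+1}(A)=\coker\bar f_n(\bar A),\]
functorially in $A$.

It remains to apply Lemma~\ref{special} to each $\bar f_n$. Since $H^1(K,S)=0$, we have $\cR(\cO)=0$, and so $\bar f_n$ is surjective on $k$-points. For $n\ge1$ its target is a vector group, and has no non-trivial cocharacters. For $n=0$, a cocharacter of $\cT_k$ lifts to the smooth affine group $\cT^0$ over the complete ring $\cO$ (\cite[Exp.~XI, 5.8]{SGA3}). Its generic fiber lifts to $Q$, and this lift extends to $\cQ$ by the N\'eron property. So the lemma applies in all cases, and gives the refinement.

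In case~(a), $\bar f_0$ is smooth, and $\cR_1=0$ because we may take $c=0$. In case~(b), $\bar f_0$ is not smooth, by Nakayama's lemma. Both assertions now follow from Lemma~\ref{special}.
\end{proof}

Let $\lambda(T)$ be the number of graded pieces of type $\mathsf B$. To see that it is intrinsic, let $A_0\in\mathscr C$ be the completed strict henselization of $\cO[z]_{(t)}$. Write $L$ for its fraction field and $\kappa=k(z)^{\rm sep}$ for its residue field.

\begin{prop}\label{lambda}
The $\Aut(A_0/\cO)$-module $\kappa/\kappa^p$ is simple, and $\lambda(T)$ is the length of the $\Aut(A_0/\cO)$-module $T(L)/R$. In particular $\lambda(T)$ depends only on $T$. It is zero if and only if $\Lie\cQ\to\Lie\cT$ is surjective.
\end{prop}

\begin{proof}
If $a\in\kappa\smallsetminus\kappa^p$, then $\kappa$ is a separable closure of $k(a)$. So some $k$-automorphism of $\kappa$ takes $z$ to $a$. It lifts to $A_0$, by sending $z$ to a lift of $a$. Thus $\Aut(A_0/\cO)$ permutes the non-zero elements of $\kappa/\kappa^p$ transitively. Since $\mathsf E(\kappa)=0$, the rest follows from Theorem~\ref{filtration}.
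\end{proof}

\begin{remark}
The group $T(L)/R$ is trivial if $T$ is stably rational, or is split by a cyclic extension (\cite{CTS77}). Tame extensions of $K$ are cyclic. So $\lambda(T)=0$ unless $T$ is wildly ramified.
\end{remark}

\section{The case of tori}\label{sec_tori}

We now combine Notations~\ref{notn} and~\ref{notn_torus}. First we show that, modulo $R$-equivalence, points over $F_P$ come from the rings $D_\wp$.

\begin{lemma}\label{local}
For each closed point $P$, the group $T(F_P)/R$ is generated by the images of the groups $\cR(D_\wp)$, for $\wp$ a branch at $P$.
\end{lemma}

\begin{proof}
Put $B=\wh R_P[1/t]$. For a finite separable extension $E/K$, the ring $B_E=B\otimes_KE$ consists of the bounded analytic functions on an open disc or annulus over $E$. By Weierstrass preparation it is a principal ideal domain. Hence $H^1(B,Q)=0$, and $T(B)\to H^1(B,S)$ is surjective. Since $S$ is flasque and $B$ is regular, $H^1(B,S)\to H^1(F_P,S)=T(F_P)/R$ is surjective too (\cite[Theorem~2.2]{CTS87}). This proves the lemma when $P$ is a smooth point.

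Let $P$ be a double point, and let $E/K$ be a Galois extension splitting $T$. A unit of $B_E$ has a dominant monomial, so it is an element of $E^\times x^{\mbb Z}$ times a unit of
\[\wh R_P\otimes_\cO\cO_E=\cO_E\oplus x\cO_E[[x]]\oplus y\cO_E[[y]].\]
Successive approximation modulo powers of a uniformizer of $E$ now gives
\[B_E^\times=E^\times\times x^{\mbb Z}\times(1+x\cO_E[[x]])\times(1+y\cO_E[[y]]),\]
the product being direct because the sum above is. Each factor is stable under $\Gal(E/K)$. Tensor with the cocharacter lattice of $T$ and take invariants. We find that $T(B)$ is generated by $T(\cO[[x]][1/t])$, $T(\cO[[y]][1/t])$, and the elements $\mu(x)$ for $\mu$ a cocharacter defined over $K$. These last elements lift to $Q(B)$.
\end{proof}

To handle disconnected groups later, we allow a twist. Let a finite group $\Phi$, possibly trivial, act on $T$ by $K$-automorphisms. Choose the flasque resolution by resolving the cocharacter lattice as a module over $\Gal(E/K)\times\Phi$, where $E$ splits $T$. Then $\Phi$ acts on $\cR$ and preserves each $\cR_n$. Given $c=(c_\wp)\in\Phi^{\mc B}$, define
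\[d_c:\prod_{\mc U}\cR(\wh R_U)\times\prod_{\mc B}\cR(D_\wp)\to\prod_{\mc B}\cR(\wh R_\wp)\]
by sending $((g_U),(g_\wp))$ to the tuple with $\wp$-entry
\[g_U^{-1}\cdot c_\wp\Bigl(\prod_{\wp'\text{ at }P}c_{\wp'}^{-1}(g_{\wp'})\Bigr).\]

\begin{prop}\label{graded}
The map $d_c$ respects the refined filtration of Theorem~\ref{filtration}. On a graded piece of type $\mathsf B$ its cokernel is $V(C)$. On a graded piece of type $\mathsf E$ it is surjective.
\end{prop}

\begin{proof}
The $\wp$-entry is $g_U^{-1}g_\wp$, multiplied by the cross term $c_\wp c_{\wp'}^{-1}(g_{\wp'})$ if there is a second branch $\wp'$ at $P$. In that case $x_{\wp'}=t/x_\wp$. So modulo $t$ the map $D_{\wp'}\to\wh R_\wp$ factors through $k$. As $\mathsf B(k)=\mathsf E(k)=0$, and more precisely $\coker\bar f_n(k)=0$, this map sends $\cR_n(D_{\wp'})$ into $\cR_{n+1}(\wh R_\wp)$. The latter group is stable under $\Phi$. So the cross terms respect the refined filtration and vanish on its graded pieces.

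By (\ref{cech}), the cokernel on a graded piece is therefore the cokernel on $H^1(\tilde X,\cO_{\tilde X})$ of ${\rm Frob}$ for type $\mathsf B$, and of ${\rm Frob}-1$ for type $\mathsf E$. The first is $V(C)$. The second is zero, because the space is finite dimensional and $k$ is algebraically closed.
\end{proof}

\begin{cor}\label{factor}
Suppose that $\lambda(T)=0$ or $V(C)=0$. Then for every $(g_\wp)\in\prod T(F_\wp)$ there are $g_U\in T(F_U)$ and $g_P\in T(F_P)$ with $g_\wp=g_U^{-1}\cdot c_\wp(g_P)$ for all $\wp$.
\end{cor}

\begin{proof}
The tuples of this form are a subgroup. By Proposition~\ref{graded}, $d_c$ is surjective. So it suffices to treat tuples that come from $\prod Q(F_\wp)$. The twist of $Q$ by a $\Phi$-torsor is a quasi-trivial $F$-torus, and so has trivial $H^1$. Now apply Lemma~\ref{twist}.
\end{proof}

\begin{thm}\label{torus_thm}
Let $T$ be a $K$-torus and let $F=K(C)$ with $C$ semistable. Then $\Sha(F,T)=\Sha_{\mc P}(F,T)$ for every $\mc P$ as in Notation~\ref{notn}. This group has a filtration of length $\lambda(T)$ whose graded pieces are quotients of $V(C)$. If $\lambda(T)>0$, the first piece is isomorphic to $V(C)$.
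\end{thm}

\begin{proof}
Take $\Phi$ trivial and write $d$ for $d_c$. By (\ref{cosets}) for $T$ and for $Q$, the group $\Sha_{\mc P}(F,T)$ is the quotient of $\prod\cR(\wh R_\wp)$ by the images of the groups $T(F_U)$ and $T(F_P)$. In particular it is a quotient of $\coker d$. So Proposition~\ref{graded} gives the asserted filtration on it, once the steps of type $\mathsf E$ are discarded.

Let $\mc P\subseteq\mc P'$, with branch sets $\mc B\subseteq\mc B'$. By (\ref{cech}), every class in $H^1(\tilde X,\cO_{\tilde X})$ is represented by a tuple supported on $\mc B$. By induction along the filtration, every element of the cokernel of $d$ for $\mc P'$ is represented by such a tuple as well. Hence $\Sha_{\mc P}(F,T)=\Sha_{\mc P'}(F,T)$. These groups therefore equal $\Sha_X(F,T)$, which is $\Sha(F,T)$ by Proposition~\ref{compare}.

Suppose that $\lambda(T)>0$, and consider the surjection
\begin{equation}\label{invariant}
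\prod_{\mc B}T(F_\wp)\xrightarrow{\ \theta\ }\prod_{\mc B}k((x_\wp))/k((x_\wp))^p\longrightarrow V(C).
\end{equation}
It is unchanged by enlarging $\mc P$ and adding entries equal to $1$. To finish the proof we must show that it factors through $\Sha_{\mc P}(F,T)$. It kills the image of $d$, by Proposition~\ref{graded}. So it kills each $T(F_P)$, by Lemma~\ref{local}.

Now let $g\in T(F_U)$. A non-zero element of $\wh R_U$ becomes a unit times a power of $t$ after $U$ is shrunk. So $g\in T(\wh R_{U'}[1/t])$ for some dense open $U'\subseteq U$. Enlarge $\mc P$ by the points $P'$ of $U\smallsetminus U'$. For the enlarged set, the tuple defined by $g$ lies in the image of $d$, and so it is killed. It differs from the original tuple only at the new branches. There its entries come from the groups $T(F_{P'})$, since $F_U\subset F_{P'}$, and so they are killed too. Hence (\ref{invariant}) kills $T(F_U)$.
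\end{proof}

\section{The case of general groups}\label{sec_groups}

Let $G$ be a linear algebraic $K$-group with $G^0$ reductive. Choose a Borel subgroup of $G^0$ and a maximal torus $T$ in it, and let $N\subseteq G$ be the stabilizer of this pair. All such pairs are conjugate under $G^0(K)$, so we may define
\[\lambda(G)=\lambda(T).\]
By the Bruhat decomposition, $G^0$ is birational to the product of $T$ and an affine space. Hence $\lambda(G)=0$ if $G^0$ is rational.

Put $\Phi=(G/G^0)(K)$. We have $N^0=T$ and $N/T=G/G^0$. So $\Phi$ acts on $T$, and $N(K)\to\Phi$ is surjective because $H^1(K,T)=0$. Since $t$ is a uniformizer of $F_\wp$, the field $K$ is algebraically closed in $F_\wp$, and hence in $F_U$ and $F_P$. Thus $\Phi$ is the group of points of $G/G^0$ over each of these fields.

\begin{prop}\label{to_torus}
The map $\Sha_{\mc P}(F,N)\to\Sha_{\mc P}(F,G)$ is surjective. If $G$ is connected, then $\Sha(F,T)\to\Sha(F,G)$ is bijective.
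\end{prop}

\begin{proof}
Let $H$ be the simply connected cover of the derived group of $G^0$. By the Bruhat decomposition, each $g_\wp\in G(F_\wp)$ can be written as $h_\wp n_\wp$, with $h_\wp$ coming from $H(F_\wp)$ and $n_\wp\in N(F_\wp)$. The twist of $H$ by the torsor given by $(n_\wp)$ is quasi-split, because $N$ stabilizes a Borel subgroup. A quasi-split simply connected group is rational, so its $\Sha_{\mc P}$ is trivial. Lemma~\ref{twist} gives $h_\wp n_\wp=h_U^{-1}n_\wp h_P$, and this proves the first assertion.

If $G$ is connected, then $N=T$. Over any field, $H^1(-,T)\to H^1(-,G)$ is injective, since the Borel subgroups of each twist of $G$ by a $T$-torsor are rationally conjugate. The second assertion now follows from Proposition~\ref{compare}.
\end{proof}

\begin{thm}\label{main}
Let $F=K(C)$ with $C$ semistable, with reduction graph $\Gamma$. Then $\Sha(F,G)=\Sha_X(F,G)$, and there is a natural surjection
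\[\Sha(F,G)\to\Hom(\pi_1(\Gamma),\Phi)/\!\sim.\]
It is bijective if $\lambda(G)=0$ or $C$ has ordinary reduction. Otherwise $\Sha(F,G)$ is infinite.
\end{thm}

\begin{proof}
The equality is Proposition~\ref{compare}. By (\ref{cosets}), $\Sha_{\mc P}(F,G)$ maps onto the double coset space of the constant group $\Phi$, compatibly with enlarging $\mc P$. That space is $\Hom(\pi_1(\Gamma),\Phi)/\!\sim$, by (\ref{HHKformula}).

Suppose that $\lambda(G)=0$ or $V(C)=0$, and take two classes in $\Sha_{\mc P}(F,G)$ with the same image. By Proposition~\ref{to_torus} they are represented by tuples in $\prod N(F_\wp)$. After adjusting one tuple by elements of $N(K)$ at each $U$ and $P$, the two have the same image in $\Phi^{\mc B}$. Lift this image to elements $c_\wp\in N(K)$. Each tuple then has the form $(g_\wp c_\wp)$ with $g_\wp\in T(F_\wp)$. By Corollary~\ref{factor}, $g_\wp c_\wp=g_U^{-1}c_\wp g_P$. So both classes equal that of $(c_\wp)$.

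In the remaining case $\Sha(F,G^0)$ maps onto the infinite group $V(C)$, by Theorem~\ref{torus_thm} and Proposition~\ref{to_torus}. The fibers of $H^1(F,G^0)\to H^1(F,G)$ are orbits of the finite group $\Phi$. Hence $\Sha(F,G)$ is infinite.
\end{proof}

\section{Groups with $\lambda=1$}\label{sec_example}

We now show that the new obstruction occurs. Put $b=2$ if $p$ is odd, and $b=3$ if $p=2$. Call a Galois extension $E/K$ {\em admissible} if its group $\Delta$ is $(\mbb Z/p\mbb Z)^2$ and $b$ is its only ramification break; that is, $\Delta_b=\Delta$ and $\Delta_{b+1}=1$.

In characteristic $p$, the equation $z^{p^2}-z=t^{-b}$ defines an admissible extension. In characteristic zero, one exists once $K$ contains the $p$-th roots of unity and $m=pe/(p-1)-b$ is positive, where $e$ is the valuation of $p$. Namely, adjoin $p$-th roots of $1+u_1t^m$ and $1+u_2t^m$, where the residues of $u_1,u_2\in\cO$ are linearly independent over $\mbb F_p$. Since $p\nmid m$, every subextension of degree $p$ has break $pe/(p-1)-m=b$.

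\begin{prop}\label{example}
Let $E/K$ be admissible, and let $T$ be the kernel of the norm $R_{E/K}\Gm\to\Gm$. Then $\lambda(T)=1$.
\end{prop}

\begin{proof}
We compute $T(L)/R$, with $A_0$, $L$ and $\kappa$ as in Proposition~\ref{lambda}. Write $\Delta=\langle\sigma,\tau\rangle$ and $M=E^\tau$, and let $\nu$ be the norm from $EL$ to $ML$. Choose a uniformizer $\pi_E$ of $E$ and put $\pi=\nu(\pi_E)$. Let $U^i$ denote the higher unit groups of $ML$. Both $EL/ML$ and $ML/L$ are totally ramified of degree $p$ with break $b$. Since $b\ge2$ and $\kappa$ is separably closed, \cite[Chapter~V, Section~3]{Serre} gives
\begin{equation}\label{norms}
\nu(1+a\pi_E)\equiv1+a^p\pi\pmod{\pi^2}\ \ (a\in A_0),\qquad U^b\subseteq\nu((EL)^\times).
\end{equation}
Also $\nu$ takes units congruent to $1$ modulo $\pi_E^2$ into $U^2$.

By \cite[Proposition~15]{CTS77}, the $R$-trivial elements of $T(L)$ are generated by those of the form $\sigma(w)/w$ and $\tau(w)/w$. For $g\in T(L)$, Hilbert's Theorem~90 gives $\nu(g)=\sigma(u)/u$, with $u\in(ML)^\times$ unique modulo $L^\times$. Every $u$ occurs, because $\sigma(u)/u\in U^b$. The kernel of $g\mapsto u$ consists of the elements $\tau(w)/w$, and $\sigma(w)/w$ is sent to $\nu(w)$. Therefore
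\[T(L)/R\cong(ML)^\times/W,\qquad W=L^\times\,\nu((EL)^\times).\]

Since $t\in(\pi^2)$, the valuation ring of $ML$ modulo $\pi^2$ is $\kappa\oplus\kappa\pi$. Define a surjective homomorphism $\psi:(ML)^\times\to\kappa/\kappa^p$ by
\[\psi\bigl(\pi^j(a_0+a_1\pi+\cdots)\bigr)=a_1/a_0.\]
It kills $A_0^\times$, and it kills $M^\times$ because $k$ is perfect. Together with (\ref{norms}), this shows that it kills $W$. Conversely, by (\ref{norms}) the kernel of $\psi$ is contained in $WU^2$. If $p$ is odd, then $U^2=U^b\subseteq W$. If $p=2$, then $U^2=(1+tA_0)U^3\subseteq W$. So $T(L)/R\cong\kappa/\kappa^p$. The isomorphism commutes with $\Aut(A_0/\cO)$, and Proposition~\ref{lambda} gives $\lambda(T)=1$.
\end{proof}

A standard construction turns this torus into a semisimple group (compare \cite{CPS}). Let $n=p^2$, let $\mu$ be the kernel of the norm $R_{E/K}\mu_n\to\mu_n$, and put
\[G_{E/K}=R_{E/K}(\SL_n)/\mu.\]
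The map $z\mapsto(z^n/N_{E/K}(z),N_{E/K}(z))$ identifies $R_{E/K}\Gm/\mu$ with $T\times\Gm$. The diagonal torus of $\SL_n$ is isomorphic to $\Gm\times\Gm^{n-2}$, with the center going to $\mu_n\times1$. So the diagonal torus of $G_{E/K}$ is the product of $T$ and a quasi-trivial torus. Hence $\lambda(G_{E/K})=1$.

\begin{cor}\label{exact}
There is a connected semisimple $K$-group $G$ such that $\Sha(K(C),G)\cong V(C)$ for every semistable curve $C$ over $K$. There is also a torus with this property.
\end{cor}

\begin{proof}
Choose a finite separable extension $K'/K$ that has an admissible extension $E$, and let $G=R_{K'/K}G_{E/K'}$. By Shapiro's lemma, $\Sha(K(C),G)=\Sha(K'(C),G_{E/K'})$. This is $V(C)$, by Theorem~\ref{torus_thm} and Proposition~\ref{to_torus}. The same argument applies to the torus of Proposition~\ref{example}.
\end{proof}

\section{Applications}\label{sec_app}

We conclude by removing the semistability hypothesis from the finiteness statement, and by descending the examples to $p$-adic fields.

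\subsection{Curves with arbitrary reduction}

\begin{thm}\label{finite}
Let $C$ be any curve over $K$, and let $F=K(C)$. Then $\Sha(F,G)$ is finite for every connected reductive $K$-group $G$ if and only if $C$ has potentially ordinary reduction, i.e.\ $V(C)=0$.
\end{thm}

The reduction to tori requires a different argument here.

\begin{lemma}\label{general_torus}
Let $G$ be a connected reductive $K$-group, and let $T$ be a maximal torus of a Borel subgroup. Then $\Sha(F,T)\to\Sha(F,G)$ is surjective.
\end{lemma}

\begin{proof}
By \cite[Section~3]{CT} there is a central extension $1\to S\to H\to G\to1$, with $S$ a torus, such that the derived group $H'$ of $H$ is simply connected and $H/H'$ is a quasi-trivial torus. Let $Q\subseteq H$ be the inverse image of $T$. The torus $Q\cap H'$ is quasi-trivial, and hence so is $Q$.

We first show that $\Sha(F,H)$ is trivial. Since $H^1(F,H/H')=0$ and $Q\to H/H'$ is surjective on points over every field, it suffices to treat $H'$. By Shapiro's lemma we may assume that $H'$ is absolutely almost simple. If it is split, apply \cite[Corollary~8.11]{HHK}. Otherwise it is quasi-split and not of type $E_8$. Such a group has trivial $H^1$ over every field of separable cohomological dimension at most two (\cite{Gille01}, \cite{Gille19}). This applies to $F$, which is a $C_2$-field.

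Now let $\xi\in\Sha(F,G)$, with coboundary $\delta\xi\in H^2(F,S)$. The image of $\delta\xi$ in $H^2(F,Q)$ is zero, by the local-global principle for Brauer classes (\cite[Corollary~9.13]{HHK}). So $\delta\xi=\delta\eta$ for some $\eta\in H^1(F,T)$. Over every field $\delta$ is injective on $H^1(-,T)$, and hence $\eta\in\Sha(F,T)$. After twisting by $\eta$, the class $\xi$ lifts to a class $\zeta\in H^1(F,{}_\eta H)$. Over each $F_v$, the class $\zeta$ comes from $S$, and therefore from $H^1(F_v,Q)=0$. Finally ${}_\eta H\cong H_F$, since the image of $T$ in the adjoint group is quasi-trivial. Thus $\zeta$ is trivial, and $\xi$ is the image of $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
If $V(C)\ne0$, apply Corollary~\ref{exact} over a finite separable extension over which $C$ is semistable, and take the Weil restriction.

Suppose that $V(C)=0$. By Lemma~\ref{general_torus} we need only consider a torus $T$, say with cocharacter lattice $Y$. Choose a finite Galois extension $E/K$, with group $\Delta$, that splits $T$ and makes $C$ semistable. Since $H^1(K,T)=0$, the group $H^1(F,T)=H^1(\Delta,Y\otimes(FE)^\times)$ embeds in $H^1(\Delta,Y\otimes((FE)^\times/E^\times))$. A class that is trivial at all closed points of $C$ has trivial image in $H^1(\Delta,Y\otimes\Div C_E)$. So $\Sha(F,T)$ is a subquotient of $\wh H^0(\Delta,Y\otimes\Pic C_E)$.

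Let $\mc J$ be the N\'eron model over $\cO_E$ of the Jacobian, and let $\wh{\mc J}$ be its formal group. The module $\Pic C_E$ has a $\Delta$-stable filtration with graded pieces $\mbb Z$, a finite group, $\mc J^0(k)$, and $\wh{\mc J}(\mathfrak m_E)$. It suffices to show that each of these has finite Tate cohomology after tensoring with $Y$. This is clear for the first two. It holds for the third because $\mc J^0_k$ is semi-abelian, so that multiplication by $|\Delta|$ on $\mc J^0(k)$ is surjective with finite kernel.

By ordinarity the special fiber of $\wh{\mc J}$ is a formal torus. By rigidity, $\wh{\mc J}$ is then a split formal torus. Put $U^1=1+\mathfrak m_E$ and $\Lambda=Y\otimes\Hom(\wh{\mbb G}_m,\wh{\mc J})$. Then $\Lambda$ is a $\mbb Z_p$-lattice with a $\Delta$-action, and
\[Y\otimes\wh{\mc J}(\mathfrak m_E)=\Lambda\otimes_{\mbb Z_p}U^1.\]
The module $E^\times$ is cohomologically trivial. Hence so is $\Lambda\otimes_{\mbb Z}E^\times$, as $\Lambda$ is torsion free (\cite[Chapter~IX, Theorem~9]{Serre}). Its quotient by $\Lambda\otimes_{\mbb Z}U^1$ is an extension of $\Lambda$ by the $\mbb Q$-vector space $\Lambda\otimes_{\mbb Z}k^\times$. So $\Lambda\otimes_{\mbb Z}U^1$ has finite Tate cohomology. It maps onto $\Lambda\otimes_{\mbb Z_p}U^1$, and as an abelian group the kernel is a sum of copies of $(\mbb Z_p/\mbb Z)\otimes_{\mbb Z}U^1$. This too is a $\mbb Q$-vector space, so the proof is complete.
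\end{proof}

\subsection{Curves over $p$-adic fields}

Let $K_1$ be a finite extension of $\mbb Q_p$ with residue field $\mbb F_q$, and let $K_m$ be its unramified extension of degree $m$.

\begin{thm}\label{padic}
There are a connected quasi-split semisimple $K_1$-group $G$ and an integer $m_0\ge1$ with the following property. If $C$ is a curve over $K_1$ with good reduction, and its closed fiber has $a$-number $a$, then
\[|\Sha(K_m(C),G)|\ge q^{am}\]
for every multiple $m$ of $m_0$.
\end{thm}

\begin{proof}
Let $K$ be the completion of the maximal unramified extension of $K_1$. The Kummer extension of Section~\ref{sec_example} can be defined over a finite extension of $K_1$. Let $G$ be the Weil restriction to $K_1$ of the resulting semisimple group, and let $T$ be its diagonal torus. Then $G_K$ is a product of groups as in Corollary~\ref{exact}. It therefore violates the local-global principle on a curve with good non-ordinary reduction, and so $\lambda(T_K)>0$.

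By Theorem~\ref{filtration}(b), applied to the $t$-adic completion of $\cO[z]$, there is a point $s\in\cT_k(k[z])$ with $\theta(s)=z$. The N\'eron model $\cT$ comes from the N\'eron model of $T$ over $K_1$. So $s$ is defined over $\mbb F_{q^{m_0}}$ for some $m_0$.

Let $m$ be a multiple of $m_0$. Choose a closed point $P$ on the closed fiber $X_m$ of the smooth model over $K_m$, and let $\wp$ be its branch. Given $h$ in the residue field of $\wh R_\wp$, lift $s(h)$ to an $\wh R_\wp$-point of the N\'eron model. By (\ref{cosets}), which holds for any residue field, this point defines a class in $\Sha_{\{P\}}(K_m(C),T)\subseteq\Sha(K_m(C),T)$. After base change to $K(C)$, its image under (\ref{invariant}) is the class of $h$ in $V(C_K)$.

As $h$ varies, these classes fill out the image of $H^1(X_m,\cO_{X_m})$ in $V(C_K)$, which has $q^{am}$ elements. By Proposition~\ref{to_torus}, $T$-torsors with distinct invariants induce $G$-torsors that are distinct even over $K(C)$.
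\end{proof}

\end{document}
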